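\documentclass{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\TL}{\mathrm{TL}}
\newcommand{\bmu}{{\boldsymbol{\mu}}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ass}{\operatorname{ass}}
\newcommand{\qbin}{\genfrac{[}{]}{0pt}{}}

\title{A Short Route to the Modules of Valenced Temperley-Lieb Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

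\begin{document}

\begin{abstract}
We give a short, elementary proof of Spencer's description of the cell modules
and simple modules of the valenced Temperley-Lieb algebras in mixed
characteristic. Both are read off from one identity of Laurent polynomials,
which holds for every composition and every field. The proof uses neither
quantum groups nor formulae for Jones-Wenzl idempotents. The decomposition
numbers of the Temperley-Lieb algebras are not assumed, but are derived along
the way.
\end{abstract}

\maketitle

\section*{Introduction}

The projective cover of the trivial module of the Temperley-Lieb algebra $\TL_n$
is cut out by the $(\ell,p)$-Jones-Wenzl idempotent $e^n$. A composition
$\bmu=(\mu_1,\ldots,\mu_r)$ of $n$ therefore gives an idempotent
$e^\bmu=e^{\mu_1}\otimes\cdots\otimes e^{\mu_r}$ and a cellular algebra
$\TL_\bmu=e^\bmu\,\TL_n\,e^\bmu$, the valenced Temperley-Lieb algebra. Such
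algebras were studied in characteristic zero by Flores and Peltola~\cite{FP} and
by Langlois-R\'emillard and Saint-Aubin~\cite{LS}, and in mixed characteristic by
Spencer~\cite{Sp}. There are two basic questions.
\begin{enumerate}
\item Which cell modules $\Delta_\bmu(m)$ occur, and with what dimensions and bases?
\item Which simple modules $L_\bmu(m)$ occur, and with what dimensions?
\end{enumerate}
The general result of~\cite{Sp}, Proposition~10.2, settles (1) for all $\bmu$.
Theorems~7.6, 7.15 and~8.1 and Propositions~9.1 and~9.3 there treat (2) for
particular families of compositions.

We obtain all of these from the identity
\begin{equation*}\tag{$*$}\label{eq:main}
  \sum_m \dim\Delta_\bmu(m)\,\chi_m
  \;=\;\psi_{\mu_1}\cdots\psi_{\mu_r}
  \;=\;\sum_m \dim L_\bmu(m)\,\psi_m .
\end{equation*}
Here $\chi_m=x^m+x^{m-2}+\cdots+x^{-m}$, and $\psi_n$ is an explicit sum of
distinct $\chi_m$ determined by the digits of $n+1$. Both families are linearly
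independent, so \eqref{eq:main} gives all the dimensions in (1) and (2) for every
$\bmu$. Some of the special cases need small corrections as printed
in~\cite{Sp}, and we point these out where they arise.

The argument rests on one observation. A weight space of the spin chain has an
orthonormal basis, and it is also filtered by cell modules. Comparing dimensions
shows that the left side of \eqref{eq:main} is multiplicative in the idempotent.
Comparing Gram determinants tells us when the form on a truncated cell module is
singular. These two facts and a short cancellation determine the cell modules of
$\TL_{(n)}$, and the rest follows formally.

\medskip\noindent
Two routes to these results are already available. The proofs in~\cite{Sp} start
from the decomposition numbers of $\TL_n$~\cite{Sp0}, the explicit idempotents
of~\cite{BLS,MS} and the endomorphism algebras found in~\cite{TW}. They then
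evaluate partial traces and theta networks, one family at a time. The recent
study of cell modules by Martin, Sen\'ecal and Spencer~\cite{MSS} also works with
the explicit idempotents. Alternatively, quantum Schur-Weyl duality identifies
$\TL_\bmu$ with the endomorphism algebra of a tilting module for
$U_q(\mathfrak{sl}_2)$. Then \eqref{eq:main} follows from the general theory of
such algebras~\cite{ALZ,AST} and from Donkin's tensor product
theorem~\cite{Do}, which shows that the $\psi_n$ are the indecomposable tilting
characters. This is the approach of Andersen~\cite{An} and of Sutton,
Tubbenhauer, Wedrich and Zhu~\cite{STWZ}. The deduction is brief, but it rests on
the duality, the homological theory of tilting modules and the quantum Frobenius
map.

Thus \eqref{eq:main} is a consequence of known results, and our contribution is
a proof which needs none of the inputs just listed. We use only the generators
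and relations of the Temperley-Lieb category, the generating function of a
Gaussian binomial, and generalities on idempotents and cellular algebras.

Several of the ingredients have a history. The basis in
Lemma~\ref{lem:filtration} is, up to normalisation, the dual canonical basis of
Frenkel and Khovanov~\cite{FK}. Proposition~\ref{prop:gram} is a rank one form of
the Jantzen-Schaper and Andersen sum formulae~\cite{JM,AK}, which we prove
directly. For the identity idempotent it is the usual Gram determinant
formula~\cite{RS}. Playing a sum formula against an induced projective module, as
in Theorem~\ref{thm:one}, is a standard technique for computing decomposition
matrices. The numbers it yields here go back to James~\cite{Ja}; see
also~\cite{Do,CGM,Sp0}.

\medskip\noindent
Section~\ref{sec:notation} fixes notation. Sections~\ref{sec:characters}
and~\ref{sec:gram} make the two comparisons, and Section~\ref{sec:one} treats
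compositions with one part. The main result, Theorem~\ref{thm:main}, is proved in
Section~\ref{sec:general}. In Sections~\ref{sec:seam} and~\ref{sec:two} we
specialise to the families considered in~\cite{Sp}.

\section{Notation}\label{sec:notation}

\subsection{Digits and Supports}
Fix a field $\Bbbk$ and $\delta\in\Bbbk$. (Over an integral domain, ranks are
computed in the field of fractions.) The quantum numbers are given by $[0]=0$,
$[1]=1$ and $[j+1]=\delta[j]-[j-1]$. Let $\ell$ be the least positive integer
with $[\ell]=0$, and let $p$ be the additive order of $1$. We allow the value
$\infty$ for both, and $\infty$ divides no positive integer.

Put $p_0=\ell$ and $p_i=p$ for $i>0$, and let $p^{(i)}=p_0\cdots p_{i-1}$. A
positive integer has a unique expansion $v=\sum_{i=0}^r v_ip^{(i)}$ with
\emph{digits} $0\le v_i<p_i$ and $v_r\neq0$. Set
\[
  S(v)=\{v_rp^{(r)}\pm v_{r-1}p^{(r-1)}\pm\cdots\pm v_0\},
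  \qquad \supp n=S(n+1)-1 .
\]
The terms below place $i$ add up to less than $p^{(i)}$. Hence different choices
of sign on the non-zero digits give different positive numbers. We call $n$
\emph{Eve} if $n+1$ has only one non-zero digit, so that $\supp n=\{n\}$. Define
\[
  \chi_m=\frac{x^{m+1}-x^{-m-1}}{x-x^{-1}},\qquad
  \psi_n=\sum_{m\in\supp n}\chi_m .
\]
The coefficient of $\chi_{w-1}$ in a symmetric Laurent polynomial $F$ is the
coefficient of $x^w$ in $(x-x^{-1})F$.

\subsection{Diagrams and Cell Modules}
An $(n,m)$-diagram has $n$ sites on the left and $m$ on the right, and an
$(n,m)$-morphism is a linear combination of such diagrams. Products are formed by
juxtaposition, with loops replaced by $\delta$, and $\otimes$ is vertical
stacking. We write $\iota$ for the left-right reflection and $g_\id$ for the
coefficient of the identity diagram in $g$. A \emph{link} joins two sites on the
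same side, and a diagram is \emph{monic} if it has no link on the right.

Let $\Lambda_n$ be the set of $m$ with $0\le m\le n$ and $m\equiv n\pmod 2$. For
$m\in\Lambda_n$, the cell module $\Delta_n(m)$ is the space of $(n,m)$-morphisms
modulo non-monic diagrams. It carries the form
$\langle\bs,\bt\rangle=(\iota\bs\cdot\bt)_\id$, and $L_n(m)$ is its quotient by
the radical of the form. Filtering $\TL_n$ by the number of through strands gives
layers $\Delta_n(m)\otimes\iota\Delta_n(m)$, so $\TL_n$ is cellular. For any
cellular algebra over a field, the non-zero quotients of the cell modules by the
radicals of their forms are absolutely simple, are pairwise non-isomorphic, and
exhaust the simple modules~\cite[3.4]{GL}.

If $e=\iota e$ is an idempotent, then $e\,\TL_n\,e$ has layers
$e\Delta_n(m)\otimes\iota(e\Delta_n(m))$. It is therefore cellular, and its cell
modules are the non-zero $e\Delta_n(m)$~\cite[Proposition~4.3]{KX}. Since
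$e\Delta_n(m)$ is orthogonal to $(1-e)\Delta_n(m)$, its quotient by the radical
of the form is $eL_n(m)$.

\subsection{Valenced Algebras}
Let $e^n=\iota e^n$ be any idempotent such that $\TL_ne^n$ is the projective
cover of the trivial module $L_n(n)$. Equivalently,
\begin{equation}\label{eq:jw}
  (e^n)_\id=1\qquad\text{and}\qquad e^nL_n(m)=0\quad\text{for }m<n .
\end{equation}
The $(\ell,p)$-Jones-Wenzl idempotent used in~\cite{Sp} is one such choice. With
$e^\bmu$ and $\TL_\bmu$ as in the introduction, put
$\Delta_\bmu(m)=e^\bmu\Delta_n(m)$ and $L_\bmu(m)=e^\bmu L_n(m)$. The sets of $m$
for which these are non-zero are written $\Lambda_\bmu$ and $(\Lambda_\bmu)_0$
respectively.

Extending $\Bbbk$ affects neither \eqref{eq:jw} nor any of these dimensions. We
may therefore assume that $\delta=z_0^2+z_0^{-2}$ for some $z_0\in\Bbbk^\times$.

\section{Idempotents and Their Characters}\label{sec:characters}

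We shall work both over $\Bbbk$, with $z=z_0$, and over $\cO=\Bbbk[[h]]$, with
$z=z_0+h$. In either case $q=z^2$ and a loop has value $q+q^{-1}$.

Let $V$ be free on the letters $+$ and $-$. Give $V^{\otimes n}$ the bilinear
form $(\,\cdot\,,\cdot\,)$ for which the words of length $n$ are orthonormal.
Send the $(2,0)$-diagram to the vector
\begin{equation}\label{eq:cup}
  z\,({+}{-})+z^{-1}({-}{+})
\end{equation}
and the $(0,2)$-diagram to the pairing with this vector. The loop relation holds,
and so do the zig-zag relations, because
$\left(\begin{smallmatrix}0&z\\z^{-1}&0\end{smallmatrix}\right)$ squares to the
identity. These are the defining relations of the Temperley-Lieb category. Hence
each $(n,m)$-morphism acts as a map $V^{\otimes m}\to V^{\otimes n}$, compatibly
with products and with $\otimes$, and $\iota$ acts as the transpose.

The \emph{weight} of a word is its number of plus signs less its number of minus
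signs. Diagrams preserve weight, so the words of length $n$ and weight $a$ span a
$\TL_n$-module $W_n(a)$. With $a$ fixed, let $y_m$ be the word
${-}\cdots{-}{+}\cdots{+}$ of length $m$ and weight $a$.

\begin{lemma}\label{lem:filtration}
Let $a\equiv n\pmod 2$. The vectors $\bt y_m$, where $m\in\Lambda_n$, $m\ge|a|$
and $\bt$ is a monic $(n,m)$-diagram, form a basis of $W=W_n(a)$. Those with
$m\le b$ span a submodule $W^{\le b}$, and $\bt\mapsto\bt y_m$ induces an
isomorphism $\Delta_n(m)\cong W^{\le m}/W^{\le m-2}$.
\end{lemma}

\begin{proof}
In a word, match each $+$ with a later $-$ where possible, as one matches
brackets. The unmatched letters spell some $y_m$, and the matched pairs are the
links of a monic $(n,m)$-diagram $\bt$. This is a bijection between words of
weight $a$ and pairs $(m,\bt)$. By \eqref{eq:cup}, $\bt y_m$ is a unit times the
corresponding word, plus multiples of words in which some matched pairs have been
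changed to ${-}{+}$. Those words are lexicographically smaller if ${-}<{+}$, so
we have a basis.

A diagram with $n$ sites on the left and $c$ through strands has a monic
$(n,c)$-diagram $\bt$ as a left factor. In weight $a$ its image lies in
$\bt W_c(a)$. This space is spanned by the vectors $\bt\bt'y_m$ with $\bt'$ monic
and $m\le c$, so it lies in $W^{\le c}$. The remaining assertions follow.
\end{proof}

The \emph{character} of an idempotent $e\in\TL_n$ over $\Bbbk$ is
\[
  \ch(e)=\sum_m\dim e\Delta_n(m)\,\chi_m .
\]
As $eM\cong\operatorname{Hom}(\TL_ne,M)$, it depends only on the projective
module $\TL_ne$ and is additive on direct sums.

\begin{corollary}\label{cor:mult}
We have $\ch(e)=\sum_a\dim eW_n(a)\,x^a$. Hence $\ch(e\otimes f)=\ch(e)\ch(f)$.
\end{corollary}

\begin{proof}
By the lemma, $\dim eW_n(a)=\sum_{m\ge|a|}\dim e\Delta_n(m)$ when
$a\equiv n\pmod2$. So $\ch(e)$ is the graded dimension of the image of $e$ on
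$V^{\otimes n}$, and graded dimensions multiply under tensor products.
\end{proof}

\section{Gram Determinants}\label{sec:gram}

Let $\nu$ be the $h$-adic valuation on $K=\Bbbk((h))$. Over $\cO$ the quantum
number $[j]=q^{j-1}+q^{j-3}+\cdots+q^{1-j}$ is non-zero for all $j\ge1$.

\begin{lemma}\label{lem:val}
There are $\gamma_i>0$ such that $\nu[j]$ is the sum of the $\gamma_i$ over all
$i\ge1$ with $p^{(i)}\mid j$.
\end{lemma}

\begin{proof}
The element $[j]$ is a non-unit exactly when $\ell\mid j$. If $\ell\mid a$ then
$q^{2a}\equiv1\pmod h$, so
$[ab]/[a]=q^{a(b-1)}+q^{a(b-3)}+\cdots+q^{a(1-b)}\equiv\pm b$. This is a non-unit
exactly when $p\mid b$. Take $\gamma_i=\nu[p^{(i)}]-\nu[p^{(i-1)}]$.
\end{proof}

We call a form \emph{non-singular} if its radical is zero. This includes the form
on the zero space.

\begin{proposition}\label{prop:gram}
Let $e=\iota e$ be an idempotent of $\TL_n$ over $\Bbbk$, let
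$d(m)=\dim e\Delta_n(m)$, and let $a\in\Lambda_n$. The form on $e\Delta_n(a)$ is
non-singular if and only if
\begin{equation}\label{eq:sum}
  \sum_{m>a}d(m)\left(\nu\Big[\frac{m+a}2+1\Big]-\nu\Big[\frac{m-a}2\Big]\right)=0 .
\end{equation}
\end{proposition}

\begin{proof}
Regard the coefficients of $e$ as constants in $\cO$ and iterate
$g\mapsto3g^2-2g^3$. The limit is an $\iota$-fixed idempotent over $\cO$ which
reduces to $e$, and we denote it by $e$ as well. Over $\cO$ the module
$e\Delta_n(m)$ is free of rank $d(m)$. Choose a basis of it, represented by
$(n,m)$-morphisms $\bx=e\bx$, and let $G_m$ be its Gram matrix. We shall show
that the sum in \eqref{eq:sum} is $\nu(\det G_a)$.

By Lemma~\ref{lem:filtration}, the vectors $\bx y_m$ with $m\ge a$ form a basis
of $eW$, where $W=W_n(a)$. Their Gram determinant is a unit, because $W$ has an
orthonormal basis and is the orthogonal sum of $eW$ and $(1-e)W$.

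We compute this determinant again over $K$. For a word $\omega$, let
$\operatorname{inv}\omega$ count the pairs consisting of a $+$ and a later $-$.
Summing over the words of length $m$ and weight $a$, put
$\xi_m=\sum_\omega(-q)^{-\operatorname{inv}\omega}\,\omega$. With $j=(m-a)/2$,
the generating function for inversions gives
\[
  (\xi_m,y_m)=1,\qquad
  (\xi_m,\xi_m)=\sum_\omega q^{-2\operatorname{inv}\omega}=q^{-j(m-j)}\qbin mj .
\]
Pairing two neighbouring letters of $\xi_m$ with \eqref{eq:cup} gives zero, since
$-q^{-1}z+z^{-1}=0$. So $\xi_m$ is killed by every diagram with a link on the
right, and it is orthogonal to the image of every diagram with a link on the left.

In particular, over $K$ the hyperplane $W_m(a)^{\le m-2}$ of $W_m(a)$ is
$\xi_m^\perp$. It therefore contains $y_m-\eta_m$, where
$\eta_m=\xi_m/(\xi_m,\xi_m)$. Thus replacing each $\bx y_m$ by $\bx\eta_m$ is a
unitriangular change of basis. Only the identity diagram can contribute to
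$(\bx\eta_m,\bx'\eta_{m'})=(\eta_m,\iota\bx\cdot\bx'\,\eta_{m'})$. So the new
Gram matrix is block diagonal, with blocks $G_m/(\xi_m,\xi_m)$. Its determinant
is a unit, whence
\[
  \sum_{m\ge a}\nu(\det G_m)=\sum_{m\ge a}d(m)\,\nu\qbin m{(m-a)/2}.
\]
Subtract the same equation for $a+2$ and use
$\qbin mj\big/\qbin m{j-1}=[m-j+1]/[j]$.
\end{proof}

\section{One Part Compositions}\label{sec:one}

\begin{theorem}\label{thm:one}
We have $\ch(e^n)=\psi_n$. That is, $e^n\Delta_n(m)$ is one-dimensional for
$m\in\supp n$ and is zero otherwise.
\end{theorem}

\begin{proof}
We use induction on $n$. Put $v=n+1$, $S=S(v)$ and $f(w)=\dim e^n\Delta_n(w-1)$.
By \eqref{eq:jw}, $f(v)=1$.

\smallskip
{\bf Step 1.} {\it If $w\in S$ then $f(w)\le1$.}
If $n$ is Eve then $S=\{v\}$ and there is nothing to prove. Otherwise write
$v=u+b$, where $b=v_sp^{(s)}$ is the lowest non-zero term, so that
$S=\{A\pm b:A\in S(u)\}$. The idempotent $g=e^{u-1}\otimes\id_b$ does not kill
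the trivial module, so $\TL_ne^n$ is isomorphic to a summand of $\TL_ng$. By
Corollary~\ref{cor:mult} and induction, $f(w)$ is at most the coefficient of
$x^w$ in
\[
  (x-x^{-1})\ch(g)=\sum_{A\in S(u)}(x^A-x^{-A})(x+x^{-1})^b .
\]
The numbers $\pm A$ are distinct and are all congruent modulo $2p^{(s+1)}>2b$.
Hence no two of the polynomials $x^{\pm A}(x+x^{-1})^b$ share a monomial, and
each $x^{A\pm b}$ has coefficient one.

\smallskip
{\bf Step 2.} {\it The function $f$ is the indicator function of $S$.}
Let $0<w<v$ with $w\equiv v\pmod 2$, and suppose that this is known above $w$. By
\eqref{eq:jw} the form on $e^n\Delta_n(w-1)$ is zero, so it is non-singular
exactly when $f(w)=0$. Proposition~\ref{prop:gram} and Lemma~\ref{lem:val} now
say that $f(w)=0$ if and only if $\sum_{i\ge1}\gamma_iN_i=0$, where
\[
  N_i=\#\{w'\in S:w'>w,\ w'\equiv-w\}-\#\{w'\in S:w'>w,\ w'\equiv w\}
\]
and the congruences are modulo $2p^{(i)}$.

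If $p^{(i)}>v$ then both sets are empty. Otherwise let $\rho_i$ be the involution
of $S$ which reverses the signs in all places below $i$. It negates residues
modulo $2p^{(i)}$, so
\[
  N_i=\sum_{w'\in S,\ w'\equiv w}
      \big(\mathbf 1_{\rho_i(w')>w}-\mathbf 1_{w'>w}\big).
\]
It also moves each element by less than $2p^{(i)}$, so every term with $w'\ne w$
vanishes. Thus $N_i=1$ if $w\in S$ and $\rho_i(w)>w$, and $N_i=0$ otherwise.

If $w\notin S$, it follows that $f(w)=0$. If $w\in S$ then, as $w<v$, some
non-zero digit $v_j$ carries a minus sign in $w$. Then $\rho_{j+1}(w)>w$, so
$f(w)\neq0$, and Step~1 gives $f(w)=1$.
\end{proof}

\section{Cell Data and Simple Modules for All Compositions}\label{sec:general}

We recall the combinatorics used in~\cite{FP,Sp}. A composition
$\ba=(a_1,\ldots,a_r)$ with sum $|\ba|$ divides $|\ba|$ sites into consecutive
\emph{buckets} of sizes $a_i$. Let $M_\ba(m)$ be the set of monic
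$(|\ba|,m)$-diagrams with no link inside a bucket, and let $C^\ba_m=|M_\ba(m)|$.
Write $\hat\ba=(a_1,\ldots,a_{r-1})$. Define $E_{(a)}=\{a\}$ and
\[
  E_\ba=\{s,s+2,\ldots,|\ba|\},\qquad\text{where }
  s=\min\{|b-a_r|:b\in E_{\hat\ba}\}.
\]
Let $\ass\bmu=\supp\mu_1\times\cdots\times\supp\mu_r$. Finally, for each
$a\in\supp n$, let $\bd_n^a$ be any monic $(n,a)$-diagram such that
$e^n\bd_n^a\ne0$ in $\Delta_n(a)$. One exists by Theorem~\ref{thm:one}.

\begin{theorem}\label{thm:main}
Let $\bmu=(\mu_1,\ldots,\mu_r)$ be any composition of $n$. Then $\TL_\bmu$ is
cellular, and the following hold.
\begin{enumerate}[\upshape(i)]
\item The dimensions of the cell modules and simple modules are given by
\[
  \sum_m\dim\Delta_\bmu(m)\,\chi_m=\psi_{\mu_1}\cdots\psi_{\mu_r}
  =\sum_m\dim L_\bmu(m)\,\psi_m .
\]
\item We have $\Lambda_\bmu=\bigcup_{\ba\in\ass\bmu}E_\ba$ and
$\dim\Delta_\bmu(m)=\sum_{\ba\in\ass\bmu}C^\ba_m$.
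\item The elements
$e^\bmu(\bd_{\mu_1}^{a_1}\otimes\cdots\otimes\bd_{\mu_r}^{a_r})\,\bt$, with
$\ba\in\ass\bmu$ and $\bt\in M_\ba(m)$, form a basis of $\Delta_\bmu(m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cellularity was noted in Section~\ref{sec:notation}.

(i) Corollary~\ref{cor:mult} and Theorem~\ref{thm:one} give
$\ch(e^\bmu)=\psi_{\mu_1}\cdots\psi_{\mu_r}$, which is the first equality. The
projective cover of a simple module $L_n(m)$ occurs $\dim e^\bmu L_n(m)$ times as
a summand of $\TL_ne^\bmu$. For the second equality it therefore suffices to show
that this cover has character $\psi_m$.

Choose an $(n,m)$-morphism $\alpha$ and an $(m,n)$-morphism $\beta$ with
$\beta\alpha=\id_m$. If $m>0$, insert zig-zags into one strand of $\id_m$. If
$m=0$, use the fact that the form on $\Delta_n(0)$ is non-zero. Then
$f=\alpha e^m\beta$ is an idempotent, and $g\mapsto\alpha g\beta$ is an
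isomorphism $e^m\TL_me^m\to f\,\TL_nf$, so $f$ is primitive. As
$\langle\iota\beta,f\alpha\rangle=(e^m)_\id=1$, we have $fL_n(m)\ne0$. Thus
$\TL_nf$ is the projective cover of $L_n(m)$. Finally, $\alpha$ maps
$e^mV^{\otimes m}$ isomorphically onto $fV^{\otimes n}$ and preserves weight, so
$\ch(f)=\ch(e^m)=\psi_m$.

(ii) Each element of $M_\ba(m)$ arises in exactly one way from an element of some
$M_{\hat\ba}(b)$, by linking its last $j$ through strands to the first $j$ sites
of the new bucket. Here $0\le j\le\min(b,a_r)$ and $m=b+a_r-2j$. On the other
hand, $\chi_b\chi_c=\sum_{j=0}^{\min(b,c)}\chi_{b+c-2j}$. Induction on $r$, as
in~\cite[Section~4]{ALZ}, gives
\[
  \chi_{a_1}\cdots\chi_{a_r}=\sum_mC^\ba_m\,\chi_m ,
\]
and shows that $C^\ba_m\neq0$ exactly for $m\in E_\ba$. Now expand
$\psi_{\mu_1}\cdots\psi_{\mu_r}$ in (i).

(iii) By (ii) we need only show that these elements span. A monic
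$(n,m)$-diagram factors as $\bs=(\bs_1\otimes\cdots\otimes\bs_r)\,\bt$, where
$\bs_i$ is the monic $(\mu_i,a_i)$-diagram formed by the links inside the $i$-th
bucket, and $\bt\in M_\ba(m)$. This is the factorisation
of~\cite[Section~10]{Sp}. By Theorem~\ref{thm:one}, $e^{\mu_i}\bs_i$ is a
multiple of $e^{\mu_i}\bd_{\mu_i}^{a_i}$ (or zero, if $a_i\notin\supp\mu_i$) plus
$e^{\mu_i}$ times a combination of non-monic diagrams. Those diagrams have more
links on the left than $\bs_i$ does. So, modulo the proposed basis, $e^\bmu\bs$
is a combination of elements $e^\bmu\bs'$ in which $\bs'$ has more links inside
buckets. Downward induction on the number of such links completes the proof.
\end{proof}

\begin{remark}
The dimensions depend neither on the order of the parts nor on the choice of the
$e^{\mu_i}$, as anticipated in~\cite[Section~11]{Sp}.
\end{remark}

\section{Seam Algebras}\label{sec:seam}

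For the seam algebra, $\bmu=(k,1^n)$, Theorem~\ref{thm:main} says that
$\dim\Delta_\bmu(m)$ is the coefficient of $x^{m+1}$ in
$(x-x^{-1})\psi_k\,(x+x^{-1})^n$. This is
\[
  \sum_{a\in\supp k}\left(\binom n{(n+a-m)/2}-\binom n{(n-a-m-2)/2}\right),
\]
as in~\cite[Proposition~7.3]{Sp}. To list the simple modules we expand in the
$\psi_m$ instead.

Put $\tau_v=(x-x^{-1})\psi_{v-1}$, $\tau_0=0$ and $\sigma_b=x^b+x^{-b}$. If $b$
is the lowest non-zero term in the expansion of $v$, the definition of $S(v)$
gives
\begin{equation}\label{eq:tau}
  \tau_v=x^v-x^{-v}\quad\text{if }v=b,\qquad\qquad
  \tau_v=\tau_{v-b}\,\sigma_b\quad\text{if }v>b .
\end{equation}
For $s=0$ the next lemma is the character form of a known fusion
rule~\cite{An,STWZ}.

\begin{lemma}\label{lem:pieri}
Let $v$ be a positive multiple of $p^{(s)}$ and put $v'=v+p^{(s)}$. Then
\[
  \tau_v\,\sigma_{p^{(s)}}=\tau_{v'}+\sum_i\varepsilon_i\,\tau_{v'-2p^{(i)}} ,
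\]
where the sum is over the $i\ge s$ with $p^{(i)}\mid v'$ and $v_i\ne0$. Here
$\varepsilon_i=2$ if $v_i=1$, and $\varepsilon_i=1$ otherwise.
\end{lemma}

\begin{proof}
Put $P=p^{(s)}$ and $u=v-v_sP$. If $v_s=0$ the claim is \eqref{eq:tau}. If $u=0$
then $\tau_v\sigma_P=\tau_{v+P}+\tau_{v-P}$, which is the claim because
$\tau_0=0$. In the remaining case
\[
  \tau_v\sigma_P=\tau_u\sigma_{(v_s+1)P}+\tau_u\sigma_{(v_s-1)P}.
\]
As $\sigma_0=2$, the second summand is $\varepsilon_s\tau_{v-P}$, the term with
$i=s$. If $v_s+1<p_s$, the first summand is $\tau_{v'}$ and no $i>s$ occurs in
the sum. Otherwise it is $\tau_u\sigma_{p^{(s+1)}}$ with $u+p^{(s+1)}=v'$, and we
finish by induction on $v$.
\end{proof}

\subsection{Two Parts}
Taking $s=0$ and $v=k+1$ in the lemma and applying Theorem~\ref{thm:main}(i)
gives the following at once.

\begin{theorem}\label{thm:k1}
Let $\bmu=(k,1)$, and let $v_i$ be the digits of $k+1$. The simple
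$\TL_\bmu$-modules are the one-dimensional module $L_\bmu(k+1)$ and the modules
$L_\bmu(k+1-2p^{(i)})$ for those $i\ge0$ with
\[
  p^{(i)}\mid k+2,\qquad v_i\neq0,\qquad 2p^{(i)}\le k+1 .
\]
The latter have dimension two if $v_i=1$ and dimension one otherwise.
\end{theorem}

\begin{remark}
This is~\cite[Theorem~7.15]{Sp}, where the condition $p^{(i)}\mid k+2$ is
expressed by saying that $k$ has a tail of length $i$. The terms with $v_i=1$
form the set $\Lambda_2$ there, those with $i=t+1\ge1$ and $v_i>1$ form
$\Lambda_{1\mathrm b}$, and the rest form $\Lambda_{1\mathrm a}$. The printed
definition of $\Lambda_{1\mathrm b}$ tests digit $t$ where digit $t+1$ is needed.
For $\ell=p=3$ and $k=10$ it would include $m=5$, whereas
$\psi_{10}\psi_1=\psi_{11}+\psi_9$.
\end{remark}

\subsection{Eve Seams}
We may assume $k\ge1$, since $(0,1^{n+1})$ and $(1,1^n)$ give the same algebra.
Note that $\Lambda_N$ is empty when $N<0$.

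\begin{theorem}\label{thm:eveseam}
Let $\bmu=(k,1^n)$ with $k\ge1$ Eve. Write $k+1=cP$, where $P=p^{(r)}$ and
$1\le c<p_r$. Then
\[
  (\Lambda_\bmu)_0=\bigcup_{b=1}^c\big(bP-1+\Lambda_{n-(c-b)P}\big).
\]
\end{theorem}

\begin{proof}
Consider the directed graph on the positive integers with arrows $v\to v+1$,
together with arrows $v\to v+1-2p^{(i)}$ whenever $p^{(i)}\mid v+1$, $v_i\ne0$
and the target is positive. An arrow of the second kind lowers digit $i$ by one
and sets the digits below it to zero. By Theorem~\ref{thm:main}(i) and
Lemma~\ref{lem:pieri}, $v-1\in(\Lambda_\bmu)_0$ exactly when some walk of length
$n$ leads from $cP$ to $v$. For $v\ge P$ put
\[
  \lambda(v)=\min\{(c-b)P+(v-bP):1\le b\le c,\ bP\le v\}.
\]
We must show that such a walk exists if and only if $v\ge P$ and $n-\lambda(v)$
is even and non-negative.

Every arrow changes parity, and $\lambda(cP)=0$. For necessity it is thus enough
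to check that an arrow $v\to w$ with $v\ge P$ has $w\ge P$ and
$\lambda(w)\le\lambda(v)+1$. This is clear if $w=v+1$. If $i<r$, then $w<v$ and
$\lfloor w/P\rfloor=\lfloor v/P\rfloor$, so $\lambda$ decreases. If $i\ge r$,
then $w=bP$ with $b\ge1$. When $b\ge c$, again $\lambda$ decreases. When $b<c$ we
must have $i=r$ and $v=(b+2)P-1$, and then $\lambda(w)=(c-b)P=\lambda(v)+1$.

Conversely, for $1\le b<c$, one can walk from $(b+1)P$ to $bP$ by $P-1$ upward
arrows followed by one with $i=r$. Hence every $v\ge P$ is reached in
$\lambda(v)$ steps. A walk can be lengthened by two at its start, using
$c\to c-1\to c$ if $r=0$ and $cP\to cP+1\to cP$ if $r>0$.
\end{proof}

\begin{remark}
This is~\cite[Theorem~7.6]{Sp}, with $b\ge1$ as in the proof given there. When
$\delta=0$, the printed formula removes $0$ from the sets $\Lambda_{n-(c-b)P}$,
but it must be kept. For example, it would omit $m=1$ for $\bmu=(1,1,1)$,
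although $\Delta_3(1)$ then has Gram matrix
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$.
\end{remark}

\section{Other Two Part Compositions}\label{sec:two}

\subsection{Two Eve Parts}
Write $u\triangleright j$ if each digit of $u$ is at least the corresponding
digit of $j$.

\begin{theorem}\label{thm:twoeve}
Let $\mu_1\ge\mu_2$ be Eve, $\bmu=(\mu_1,\mu_2)$ and $n=\mu_1+\mu_2$. The cell
modules are the $\Delta_\bmu(n-2j)$ with $0\le j\le\mu_2$. Each is
one-dimensional, so $\dim\TL_\bmu=\mu_2+1$. For such $j$,
\[
  n-2j\in(\Lambda_\bmu)_0\iff n+1-j\;\triangleright\;j .
\]
Explicitly, let $s$ be the place of the non-zero digit of $\mu_2+1$, and let $c$
be the digit of $n+1$ in that place. The condition is that $2j_i<p_i$ for all
$i<s$, and that either $2j_s\le c$ or $c<j_s\le(c+p_s)/2$.
\end{theorem}

\begin{proof}
The cell modules are read from
$\ch(e^\bmu)=\chi_{\mu_1}\chi_{\mu_2}=\sum_{j=0}^{\mu_2}\chi_{n-2j}$. For
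$a=n-2j$, the sum in \eqref{eq:sum} is
\[
  \sum_{g=1}^j\big(\nu[a+1+g]-\nu[g]\big)
  =\sum_{i\ge1}\gamma_i\left(
   \Big\lfloor\frac{a+1+j}{p^{(i)}}\Big\rfloor
  -\Big\lfloor\frac{a+1}{p^{(i)}}\Big\rfloor
  -\Big\lfloor\frac{j}{p^{(i)}}\Big\rfloor\right).
\]
The bracket is the carry into place $i$ when $j$ is added to $a+1$. There are no
carries exactly when $a+1+j=n+1-j\triangleright j$.

For the last statement, $j$ has no digits above place $s$. Since $p^{(s)}$
divides $\mu_1+1$ and $\mu_2+1$, it divides $n+2$. So the digits of $n+1-j$ are
$p_i-1-j_i$ for $i<s$. Its digit in place $s$ is $c-j_s$ if $j_s\le c$, and is
$c-j_s+p_s$ otherwise.
\end{proof}

\begin{remark}
This is~\cite[Theorem~8.1]{Sp}, with the same criterion. The dimension of the
algebra printed there is one too small, as $\bmu=(1,1)$ shows, and the set $X$
printed there can contain values of $j_s$ which the criterion excludes.
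\end{remark}

\subsection{A Small Second Part}
Finally, let $\bmu=(n,k)$ with $\ell\mid n+1$ and $1\le k\le\ell$, as
in~\cite[Propositions~9.1 and~9.3]{Sp}. The cell data are given by
Theorem~\ref{thm:main}. By \eqref{eq:tau}, $\psi_n\sigma_b=\psi_{n+b}$ for
$0<b<\ell$. If $k<\ell$ then $\psi_k=\chi_k$, so
\[
  \psi_n\psi_k=\sum_{0\le j\le k/2}\psi_{n+k-2j}.
\]
The simple modules are thus the one-dimensional $L_\bmu(n+k-2j)$ with
$0\le j\le k/2$. (The index is misprinted as $n-k-2j$ in~\cite{Sp}.) If $k=\ell$
then $\psi_\ell=\chi_\ell+\chi_{\ell-2}=\sigma_\ell+2\chi_{\ell-2}$.
Lemma~\ref{lem:pieri}, with $s=1$ and $v=n+1$, gives
\[
  \psi_n\psi_\ell=\psi_{n+\ell}+2\sum_{1\le j\le\ell/2}\psi_{n+\ell-2j}
  +\sum_i\varepsilon_i\,\psi_{n+\ell-2p^{(i)}},
\]
where the last sum is as in that lemma and $\psi_{-1}=0$. The indices on the
right are distinct. They label the simple modules, and the coefficients are their
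dimensions.

\begin{thebibliography}{STWZ}

\bibitem[An]{An} H.~H. Andersen, \emph{Simple modules for Temperley-Lieb algebras
and related algebras}, J. Algebra 520 (2019); arXiv:1709.00248.

\bibitem[AK]{AK} H.~H. Andersen and U.~Kulkarni, \emph{Sum formulas for reductive
algebraic groups}, Adv. Math. 217 (2008); arXiv:math/0612768.

\bibitem[ALZ]{ALZ} H.~H. Andersen, G.~I. Lehrer and R.~B. Zhang,
\emph{Cellularity of certain quantum endomorphism algebras}, Pacific J. Math. 279
(2015); arXiv:1303.0984.

\bibitem[AST]{AST} H.~H. Andersen, C.~Stroppel and D.~Tubbenhauer, \emph{Cellular
structures using $U_q$-tilting modules}, Pacific J. Math. 292 (2018);
arXiv:1503.00224.

\bibitem[BLS]{BLS} G.~Burrull, N.~Libedinsky and P.~Sentinelli,
\emph{$p$-Jones-Wenzl idempotents}, Adv. Math. 352 (2019).

\bibitem[CGM]{CGM} A.~Cox, J.~Graham and P.~Martin, \emph{The blob algebra in
positive characteristic}, J. Algebra 266 (2003).

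\bibitem[Do]{Do} S.~Donkin, \emph{The $q$-Schur algebra}, London Math. Soc.
Lecture Note Ser. 253, Cambridge University Press, 1998.

\bibitem[FP]{FP} S.~M. Flores and E.~Peltola, \emph{Standard modules, radicals,
and the valenced Temperley-Lieb algebra}, arXiv:1801.10003.

\bibitem[FK]{FK} I.~B. Frenkel and M.~G. Khovanov, \emph{Canonical bases in
tensor products and graphical calculus for $U_q(\mathfrak{sl}_2)$}, Duke Math. J.
87 (1997).

\bibitem[GL]{GL} J.~J. Graham and G.~I. Lehrer, \emph{Cellular algebras}, Invent.
Math. 123 (1996).

\bibitem[Ja]{Ja} G.~D. James, \emph{The representation theory of the symmetric
groups}, Lecture Notes in Math. 682, Springer, 1978.

\bibitem[JM]{JM} G.~D. James and A.~Mathas, \emph{A $q$-analogue of the
Jantzen-Schaper theorem}, Proc. London Math. Soc. 74 (1997).

\bibitem[KX]{KX} S.~K\"onig and C.~Xi, \emph{On the structure of cellular
algebras}, in Algebras and Modules II, CMS Conf. Proc. 24, 1998.

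\bibitem[LS]{LS} A.~Langlois-R\'emillard and Y.~Saint-Aubin, \emph{The
representation theory of seam algebras}, SciPost Phys. 8 (2020).

\bibitem[MSS]{MSS} S.~Martin, C.~Sen\'ecal and R.~A. Spencer, \emph{Cell modules
for the Temperley-Lieb algebra in mixed characteristic}, arXiv:2601.17445.

\bibitem[MS]{MS} S.~Martin and R.~A. Spencer, \emph{$(\ell,p)$-Jones-Wenzl
idempotents}, J. Algebra 603 (2022); arXiv:2102.08205.

\bibitem[RS]{RS} D.~Ridout and Y.~Saint-Aubin, \emph{Standard modules, induction
and the structure of the Temperley-Lieb algebra}, Adv. Theor. Math. Phys. 18
(2014).

\bibitem[Sp20]{Sp0} R.~A. Spencer, \emph{The modular Temperley-Lieb algebra},
arXiv:2011.01328.

\bibitem[Sp21]{Sp} R.~A. Spencer, \emph{Modular valenced Temperley-Lieb
algebras}, arXiv:2108.10011.

\bibitem[STWZ]{STWZ} L.~Sutton, D.~Tubbenhauer, P.~Wedrich and J.~Zhu,
\emph{$\mathrm{SL}_2$ tilting modules in the mixed case}, arXiv:2105.07724.

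\bibitem[TW]{TW} D.~Tubbenhauer and P.~Wedrich, \emph{Quivers for $\mathrm{SL}_2$
tilting modules}, arXiv:1907.11560.

\end{thebibliography}

\end{document}
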